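\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Cl}{C\ell}
\newcommand{\sA}{\mathcal A}
\newcommand{\sB}{\mathcal B}
\newcommand{\sE}{\mathcal E}
\newcommand{\sK}{\mathcal K}
\newcommand{\sW}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\ox}{\otimes}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ind}{ind}
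\DeclareMathOperator{\sff}{sf}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The Robbin--Salamon theorem with varying domains]
{The Robbin--Salamon theorem for $KO$--valued spectral flow with varying domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that spectral flow equals Fredholm index for paths of Clifford
anti-linear skew-adjoint Fredholm operators with Lipschitz resolvent. The
domains may vary and the resolvents need not be compact. The equality holds
once the coupling constant exceeds half the essential Lipschitz constant of
the inverse. Both conditions are optimal. The Fredholm property can fail at
the threshold, and for each modulus of continuity weaker than Lipschitz there
is a path of invertible operators with any prescribed index at all couplings.
The proof rests on a criterion for the unbounded Kasparov product which also
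applies to Dirac--Schr\"odinger operators over real $C^*$--algebras.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Background}

Let $A(t)$, $t\in\R$, be skew-adjoint Fredholm operators on a real Hilbert
space $H$ which anti-commute with the generators of $\Cl_{r,s}$ and are
invertible for large $|t|$. Suppose the path is gap continuous, which means
that its resolvent is norm continuous. Bourne, Carey, Lesch and Rennie
\cite{BCLR} assign to it a spectral flow $\sff_{r,s+2}(A)$ in the
Atiyah--Bott--Shapiro group $A_{r,s+2}\simeq KO_{s+2-r}(\R)$. Their main
theorem \cite[Theorem 8.1]{BCLR} compares this class with the Clifford index
of $D_1$, where
\[
 D_\lambda=\begin{pmatrix}-\frac{d}{dt}&-\lambda A(t)\\
 -\lambda A(t)&\frac{d}{dt}\end{pmatrix},\qquad\lambda>0 .
\]
Like the original theorem of Robbin and Salamon \cite{RS95}, it requires much
more than gap continuity. The $A(t)$ must have a common domain $W$, the
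inclusion $W\hookrightarrow H$ must be compact, and $A:\R\to\sB(W,H)$ must be
weakly differentiable.

In the complex case differentiability can be replaced by norm continuity in
$\sB(W,H)$, see \cite{Rab04,Wah07,AW11}. Kaad and Lesch \cite{KL13} and van
den Dungen \cite{vdD19,vdD24} treat the theorem as a Kasparov product and
extend it to manifolds and to $C^*$--algebra coefficients, for potentials with
common domain and compact resolvent. Schulz-Baldes and Stoiber \cite{SS23}
work over spectral triples, with potentials whose derivative is relatively
bounded. Some condition on the coupling $\lambda$ is unavoidable in general,
since Abbondandolo and Majer \cite{AM03} found bounded paths for which index
and spectral flow differ. Most recently, Bourne, Carey, van den Dungen and
Rennie \cite{BCDR26} defined the spectral flow of Wahl continuous paths on real
Hilbert $C^*$--modules. They identify it with the index of a $KK$--class given
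by Bott periodicity and derive a Robbin--Salamon theorem in that setting.

We ask when the explicit operator $D_\lambda$ represents this class. To our
knowledge, the existing general criteria assume either a common domain or that
$A'$ is an operator controlled by graph norms \cite{KL12,LM19}. The best
conceivable answer would be that gap continuity suffices, at least for large
$\lambda$. We show that it does not, and we find the exact modulus of
continuity and the exact coupling that do.

\subsection*{The main results}

Consider the following conditions.
\begin{enumerate}
\item[(H1)] Each $A(t)$ is skew-adjoint and Fredholm, and anti-commutes with
the generators of $\Cl_{r,s}$.
\item[(H2)] There is $c>0$ such that $|A(t)|\ge c$ for all large $|t|$.
\item[(H3)] The resolvent $R(t)=(A(t)+1)^{-1}$ is Lipschitz in the operator
norm.
\end{enumerate}
We give $D_\lambda$ its natural domain
\[
 \sW=\bigl\{x\in H^1(\R,H): x(t)\in\dom A(t)\text{ a.e.},\
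 Ax\in L^2(\R,H)\bigr\}\ox\R^2 .
\]
In Definition~\ref{d.kappa} we attach to the path a number $\kappa(A)$, the
bound of $A^{-1}A'A^{-1}$ modulo $C_0(\R,\sK(H))$. We write $\pi(A(t))^{-1}$
for the class of a parametrix of $A(t)$ in the Calkin algebra.

\begin{mainthm}\label{t.A}
Assume \textup{(H1)--(H3)}. Then $\kappa(A)<\infty$, and for every
$\lambda>\kappa(A)/2$ the operator $D_\lambda$ is skew-adjoint and Fredholm
on $\sW$, with
\[
 \sff_{r,s+2}(A)=\ind_{r,s+2}(D_\lambda).
\]
If $R$ is continuously differentiable, then
\begin{equation}\label{eq.C1}
 \kappa(A)\le\max\Bigl\{\limsup_{|t|\to\infty}
 \Bigl\|\frac d{dt}A(t)^{-1}\Bigr\|,\
 \sup_t\Bigl\|\frac d{dt}\pi(A(t))^{-1}\Bigr\|\Bigr\}.
\end{equation}
\end{mainthm}

In particular, if $R$ is $C^1$ and compact-valued and $R'$ vanishes at
infinity, then the formula holds for every $\lambda>0$, however the domains
move. The next theorem shows that neither (H3) nor the threshold can be
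relaxed, even for compact resolvents.

\begin{mainthm}\label{t.B}
Fix $r,s$ and a finite dimensional $\Cl_{r,s+1}$--module $V\ne0$. Each of the
following is realized by a gap continuous path which satisfies \textup{(H1)},
has compact resolvents, is constant outside a compact interval, and obeys
$|A(t)|\ge1$ for all $t$, so that $\sff_{r,s+2}(A)=0$.
\begin{enumerate}
\item Let $\varpi$ be any positive function with $\varpi(h)/h\to\infty$ as
$h\downarrow0$. Then $\sup_t\|R(t+h)-R(t)\|=O(\varpi(h))$, the $A(t)$ have a
common domain with uniformly equivalent graph norms, and for every $\lambda>0$
the operator $D_\lambda$ is skew-adjoint and Fredholm on $\sW$ with
$\ind_{r,s+2}(D_\lambda)=[V]$.
\item Condition \textup{(H3)} holds, $|A(t)|$ is independent of $t$,
$\kappa(A)=2$, and $D_\lambda$ has no Fredholm extension for any
$0<\lambda\le1$.
\item The path is Riesz continuous and $D_\lambda$ has no Fredholm extension
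for any $\lambda>0$.
\end{enumerate}
\end{mainthm}

Thus (H3) is optimal among moduli of continuity for the resolvent. It is not
necessary for each individual path: our method tolerates relatively small
perturbations, and so also covers merely continuous paths with a common domain
(Corollary~\ref{c.cont}).

We deduce Theorem~\ref{t.A} from a result on the Kasparov product,
Theorem~\ref{t.product}. There the anti-commutator of a potential $S$ with a
Dirac operator $T$ exists only as a quadratic form, bounded by $S^2+1$. This
result also applies on complete manifolds and with coefficients in a real
$C^*$--algebra (Corollary~\ref{c.manifold}).

Several ingredients are borrowed. Differentiating $A(t)^{-1}$ instead of
$A(t)$ is a classical way to handle varying domains in parabolic equations
\cite{Lio61,KT62}. On a Hilbert space, Proposition~\ref{p.sum} is close to the
perturbation theorems of Okazawa \cite{Oka69} and Sohr \cite{Soh81} for
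accretive operators, and its proof uses Friedrichs' mollifiers \cite{Fri44}.
The passage to modules is by the local--global principle \cite{Pie06,KL12}.
The basic estimate is a form of Kucerovsky's positivity condition
\cite{Kuc97}. The path in Theorem~\ref{t.B}(1) is modelled on Fuglede's
example separating the gap and Riesz topologies, see \cite{BLP05}.

\subsection*{Organization of the paper}

Sec.~\ref{s.prelim} fixes notation and collects three lemmas. The product
theorem is proved in Sec.~\ref{s.product} and applied in Sec.~\ref{s.RS} to
obtain Theorem~\ref{t.A}. Sec.~\ref{s.sharp} contains the examples for
Theorem~\ref{t.B}.

\section{Preliminaries and notation}\label{s.prelim}

\subsection{Clifford algebras and the index}

We use the conventions of \cite{BCLR}. The separable real Hilbert space $H$
carries anti-commuting orthogonal operators $E_1,\dots,E_r$ of square $1$ and
$F_1,\dots,F_s$ of square $-1$. The group $A_{r,s+2}$ is the Grothendieck
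group of finite dimensional $\Cl_{r,s+1}$--modules modulo those which extend
to $\Cl_{r,s+2}$. Put
\[
 K_1=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
 K_2=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
 L_1=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad \omega=K_1L_1=-K_2 .
\]
Then $D_\lambda=\lambda A\ox\omega-\frac d{dt}\ox K_1$ anti-commutes with
\[
 \tilde E_j=E_j\ox\omega,\qquad\tilde F_k=F_k\ox\omega\quad(k\le s),\qquad
 \tilde F_{s+1}=-1\ox L_1 ,
\]
and $\ind_{r,s+2}(D_\lambda)$ is the class of $\ker D_\lambda$ with these
generators.

\subsection{Fredholm operators on Hilbert modules}

All $C^*$--algebras are real and $\sigma$--unital, and all Hilbert modules are
countably generated. We complexify in order to form $(S\pm i)^{-1}$, but every
cycle and homotopy below is real. Inequalities between inner products hold in
the coefficient algebra, and $\re b=(b+b^*)/2$.

A self-adjoint regular operator $D$ on a Hilbert $B$--module $\sE$ is Fredholm
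if and only if there is $\eps>0$ such that $\varphi(D)$ is compact for all
$\varphi\in C_c(-\eps,\eps)$. Suppose in addition that $D$ is odd and
anti-commutes with the odd generators of a representation of $\Cl_{p,q}$. Let
$\chi$ be odd and nondecreasing with limits $\pm1$, $\chi'(0)>0$ and
$\chi(D)^2-1$ compact. Then $\chi(D)$ defines a class
$[D]\in KKO(\Cl_{p,q},B)$ which does not depend on $\chi$. An operator of this
kind on $C([0,1],\sE)$ has the same class at both endpoints. See
\cite[Sec.~2]{Wah07}, \cite[Sec.~2.2]{vdD19} and \cite[Sec.~2]{BCDR26}.

\begin{lemma}\label{l.Fred}
Let $D$ be self-adjoint and regular, let $c>0$, and let $k=k^*$ be adjointable
with $k(D+i)^{-1}$ compact. Suppose that on a core either
\[
 \inn{Du,Du}\ge c\inn{u,u}-\inn{u,ku}\quad\text{or}\quad
 \re\inn{Qu,Du}\ge c\inn{u,u}-\inn{u,ku},
\]
where $Q$ is adjointable. Then $D$ is Fredholm, in the first case with any
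$\eps<\sqrt c$. Conversely, if $D$ is Fredholm, then
$\inn{u,u}\le c_0\inn{Du,Du}+\inn{u,k_0u}$ for some $c_0>0$ and some compact
$k_0\ge0$.
\end{lemma}

\begin{proof}
The second inequality implies one of the first kind, because
$2\re\inn{Qu,Du}\le\eta\inn{Qu,Qu}+\eta^{-1}\inn{Du,Du}$ for $\eta>0$. For real
$\varphi\in C_c(-\eps,\eps)$ the first inequality gives
$0\le(c-\eps^2)\varphi(D)^2\le\varphi(D)k\varphi(D)$. The right hand side is
compact, hence so is $\varphi(D)$. For the converse take $k_0=\varphi(D)$,
where $\varphi\ge0$ has small support and equals $1$ near $0$.
\end{proof}

\subsection{Lipschitz operators}

\begin{lemma}[Friedrichs]\label{l.Fri}
Let $\partial$ be skew-adjoint and regular. Let $a$ be an adjointable operator
which preserves $\dom\partial$ and for which $a'=\partial a-a\partial$ is
bounded. If $av\in\dom\partial$, then there are $v_n\in\dom\partial$ with
$v_n\to v$ and $\partial av_n\to\partial av$.
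\end{lemma}

\begin{proof}
The contractions $\rho_n=n(n+\partial)^{-1}$ tend strongly to $1$, and
$a\rho_n-\rho_na=(n+\partial)^{-1}a'\rho_n$. For $v_n=\rho_nv$ we obtain
$\partial av_n=\rho_n\partial av+(1-\rho_n)a'\rho_nv\to\partial av$.
\end{proof}

From now on $B$ is trivially graded, so the grading $\gamma$ of $\sE$ is
adjointable. Let $T$ be odd, self-adjoint and regular. We write $\Lip(T)$ for
the algebra of adjointable $a$ which preserve $\dom T$ and whose graded
commutator $[T,a]=Ta-\gamma a\gamma T$ extends to an adjointable operator. The
operator $\partial=\gamma T$ is skew-adjoint and regular, and
$[T,a]=\gamma(\partial a-a\partial)$. So Lemma~\ref{l.Fri} applies to all
$a\in\Lip(T)$.

\begin{lemma}[cf.\ \cite{BJ83}]\label{l.BJ}
Let $G=\eps T(1+\eps^2T^2)^{-1/2}$ with $\eps>0$. Then
$\|[G,a]\|\le\eps\|[T,a]\|$ for $a\in\Lip(T)$.
\end{lemma}

\begin{proof}
With $m=(1+\nu^2)^{1/2}$ we have, strongly on $\dom T$,
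\[
 \gamma G=\frac1\pi\int_0^\infty
 \bigl((m-\eps\partial)^{-1}-(m+\eps\partial)^{-1}\bigr)\,d\nu .
\]
The commutator of either resolvent with $a$ has norm at most
$\eps\|[T,a]\|m^{-2}$, and $\int_0^\infty m^{-2}d\nu=\pi/2$.
\end{proof}

\section{Sums of regular operators and the Kasparov product}\label{s.product}

\subsection{Self-adjointness}

Let $S,T$ be odd self-adjoint regular operators on $\sE$. In this section we
put
\[
 R=(S+i)^{-1},\qquad\sW=\dom S\cap\dom T,\qquad
 q(u)=2\re\inn{Su,Tu}\quad(u\in\sW).
\]
The space $\sW$ is complete for the norm $\|u\|+\|Su\|+\|Tu\|$. We assume that
$R\in\Lip(T)$. Since $\gamma R\gamma=-R^*$, also $R^*\in\Lip(T)$, and
\[
 \Delta:=[T,R]=TR+R^*T
\]
is self-adjoint. The dense submodule $R\dom T$ lies in $\sW$.

\begin{lemma}\label{l.q}
For $u\in\sW$ and $v=(S+i)u$ we have
$q(u)=2\re\inn{v,Tu}=\inn{v,\Delta v}$.
\end{lemma}

\begin{proof}
The first equality holds because $\inn{u,Tu}$ is self-adjoint. If
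$v\in\dom T$, then $\inn{v,\Delta v}=\inn{v,Tu}+\inn{u,Tv}=2\re\inn{v,Tu}$.
The general case follows from Lemma~\ref{l.Fri} with $a=R$.
\end{proof}

\begin{prop}\label{p.sum}
If $\|\Delta\|<2$, then $D=S+T$ is self-adjoint and regular on $\sW$.
\end{prop}

\begin{proof}
For $u\in\sW$ and $v=(S+i)u$, Lemma~\ref{l.q} gives
\[
 2\re\inn{v,(D+i)u}=\inn{v,(2+\Delta)v}\ge(2-\|\Delta\|)\inn{v,v}.
\]
Hence $\|(D+i)u\|$ controls $\|v\|$, and therefore the norm of $\sW$. So $D$
is closed and the range of $D+i$ is a closed submodule.

Suppose that this submodule is proper. By \cite[Theorem 3.1]{KL12} there is a
state on $B$ such that its image is not dense in the corresponding Hilbert
space localization of $\sE$. We denote localized operators by the same
letters. The localizations of $S$ and $T$ are self-adjoint, the image of
$\dom T$ is a core for $T$, and still $R\in\Lip(T)$ with $\|\Delta\|<2$. There
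is a vector $w\ne0$ orthogonal to
\[
 (D+i)Rv=(1+\Delta)v-R^*Tv
\]
for all $v$ in this core. Thus $u=Rw$ lies in $\dom T$ and $Tu=(1+\Delta)w$.
Lemma~\ref{l.q}, applied in the localization, gives
\[
 \inn{w,\Delta w}=2\re\inn{w,Tu}=2\inn{w,(1+\Delta)w}.
\]
Then $\inn{w,(2+\Delta)w}=0$, a contradiction. So $D+i$ is surjective, and so
is $D-i=-\gamma(D+i)\gamma$.
\end{proof}

\subsection{The product theorem}

We fix the following data.
\begin{itemize}
\item A graded $C^*$--algebra $\sA$ and an unbounded Kasparov $\sA$--$B$--module
$(\sE,T)$ on which $\sA$ acts nondegenerately.
\item An odd self-adjoint regular Fredholm operator $S$ on the Hilbert
$\sA$--module $\sA$.
\item An odd symmetric operator $P:\dom S\to\sA$, possibly zero, such that
$P(S+i)^{-1}$ is adjointable.
\item A graded representation of $\Cl_{p,q}$ by multipliers of $\sA$ whose
generators anti-commute with $S$, $P$ and $T$.
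\end{itemize}
The operators which $S$ and $P$ induce on $\sE=\sA\ox_\sA\sE$ are denoted by
the same letters.

\begin{theorem}\label{t.product}
Suppose that $(S+i)^{-1}\in\Lip(T)$ and that, for some $\kappa,\delta\ge0$ and
some positive $k\in\sA$,
\begin{align}
 q(u)&\ge-\kappa\inn{Su,Su}-\inn{u,ku}&&(u\in\sW),\label{eq.a}\\
 \inn{Px,Px}&\le\delta^2\inn{Sx,Sx}+\inn{x,kx}&&(x\in\dom S\subset\sA).
 \label{eq.b}
\end{align}
Let $\lambda>0$ satisfy $\kappa<2\lambda(1-\delta)$. Then $S+P$ is
self-adjoint, regular and Fredholm on $\sA$. The operator $\lambda(S+P)+T$ is
self-adjoint, regular and Fredholm on $\sW$, and
\[
 [\lambda(S+P)+T]=[S+P]\ox_\sA[T]\in KKO(\Cl_{p,q},B).
\]
\end{theorem}

Condition \eqref{eq.a} always holds for some $\kappa$. Indeed
$q(u)\ge-\|\Delta\|(\inn{Su,Su}+\inn{u,u})$ by Lemma~\ref{l.q}, and the last
part of Lemma~\ref{l.Fred} applies to $S$ with $k_0\in\sA$.

\begin{proof}
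\emph{Step 1. Reduction to $S+\eps T$ with $\eps$ small.}
We may assume that $\delta>0$. Fix $0<\eps_0\le1/\lambda$ with
$\eps_0\|\Delta\|<2$ and consider on $\sW$ the symmetric operators
\[
 D=S+\sigma P+\eps T,\qquad0\le\sigma\le1,\quad\eps_0\le\eps\le1/\lambda .
\]
Inequality \eqref{eq.b} amounts to an inequality between multipliers of $\sA$,
so it also holds on $\sE$. Using
$2\sigma\re\inn{Su,Pu}\ge-\delta\inn{Su,Su}-\delta^{-1}\inn{Pu,Pu}$ we get
\[
 2\re\inn{Su,Du}\ge(2-\kappa/\lambda-2\delta)\inn{Su,Su}
 -(\lambda^{-1}+\delta^{-1})\inn{u,ku}.
\]
The first coefficient is positive. Hence, uniformly in $(\sigma,\eps)$,
\begin{equation}\label{eq.apriori}
 \inn{Su,Su}\le C\bigl(\inn{Du,Du}+\inn{u,ku}\bigr).
\end{equation}
Since $\eps Tu=Du-Su-\sigma Pu$, the operators $D\pm i:\sW\to\sE$ are
uniformly bounded below. They depend norm continuously on $(\sigma,\eps)$ and
are bijective at $(0,\eps_0)$ by Proposition~\ref{p.sum}. By the method of
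continuity they are all bijective. So each $D$ is self-adjoint and regular,
and the resolvent is norm continuous in $(\sigma,\eps)$.

Combining \eqref{eq.apriori} with the last part of Lemma~\ref{l.Fred} for $S$
gives $\inn{Du,Du}\ge c\inn{u,u}-\inn{u,k'u}$ with fixed $c>0$ and
$k'\in\sA$. The operator $k'(D+i)^{-1}$ is compact, because $k'(T+i)^{-1}$ is
compact and $\dom D\subset\dom T$. By Lemma~\ref{l.Fred} the operators $D$
form a Fredholm homotopy, and so
\[
 [\lambda(S+P)+T]=[S+\eps_0T].
\]
The same argument on the module $\sA$, with $T$ omitted, shows that $S+P$ is
self-adjoint, regular and Fredholm with $[S+P]=[S]$. It remains to prove that
$[S+\eps T]=[S]\ox_\sA[T]$ for all small $\eps$.

\smallskip\noindent
\emph{Step 2. Replacing $T$ by a bounded operator.}
Let $G=\eps T(1+\eps^2T^2)^{-1/2}$ and $N=1-G^2$. On $C([0,1],\sE)$, with
parameter $\sigma$, let
\[
 Y=(1-\sigma)\eps T+\sigma G .
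\]
This is a bounded perturbation of $(1-\sigma)\eps T$, hence self-adjoint and
regular with core $C([0,1],\dom T)$. By Lemma~\ref{l.BJ} we have
$R\in\Lip(Y)$ and $\|[Y,R]\|\le\eta:=\eps\|\Delta\|$. For $\eta<2$,
Proposition~\ref{p.sum} shows that $S+Y$ is self-adjoint and regular. Its
endpoints are $S+\eps T$ and $S+G$. Functional calculus gives
$\inn{Yu,Yu}\ge\inn{Gu,Gu}$, so by Lemma~\ref{l.q}
\begin{equation}\label{eq.SY}
 \inn{(S+Y)u,(S+Y)u}\ge(1-\eta)\inn{Su,Su}+\inn{Gu,Gu}-\eta\inn{u,u}.
\end{equation}

Choose a real function $\varphi\in C_c(\R)$, equal to $1$ near $0$, with
$\phi=\varphi(S)\in\sA$. Choose $c_1\ge1$ with
$2(1-\varphi(x))^2\le c_1x^2$. Neither depends on $\eps$. From $0\le N\le1$ we
obtain the form inequalities
\[
 1=G^2+N\le G^2+2\phi N\phi+2(1-\phi)^2\le G^2+2\phi N\phi+c_1S^2 .
\]
For $\eta\le1/(4c_1)$ the right hand side of \eqref{eq.SY} is therefore at
least
\[
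 (4c_1)^{-1}\inn{u,u}-c_1^{-1}\inn{u,\phi N\phi u}.
\]
As $\phi N\phi$ is compact, $S+Y$ is Fredholm. Hence $[S+\eps T]=[S+G]$ for
small $\eps$.

\smallskip\noindent
\emph{Step 3. Replacing $S$ by a bounded operator.}
Let $\Phi=\chi(S)$ represent $[S]$, where $\chi=\pm1$ outside an interval so
small that $\zeta=(1-\Phi^2)^{1/4}$ and $S\zeta$ lie in $\sA$. Put
\[
 Q=\Phi+\zeta G\zeta ,
\]
and write $\equiv$ for equality modulo compact operators on $\sE$. The
operator $G$ represents $[T]$ by \cite{BJ83}. In particular $[G,a]\equiv0$ and
$aG^2\equiv a$ for $a\in\sA$. It follows that $Q^2\equiv1$.

We have $[Q]=[S]\ox_\sA[T]$ by the formula of Connes and Skandalis
\cite[Prop.~18.10.1]{Bla98}. To recall why, let $Q_1$ be an operator defining
the Kasparov product. Then $Q_1a\equiv Ga$ for $a\in\sA$, and
$[\Phi,Q_1]\ge0$ modulo compacts. So $[Q,Q_1]\equiv[\Phi,Q_1]+2\zeta^2$ is
positive modulo compacts, and $Q$ is operator homotopic to $Q_1$ by
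\cite[Prop.~17.2.7]{Bla98}.

Next we compare $Q$ with $S+G$. We have
$\re(\zeta G\zeta S)\equiv\frac12[G,\zeta^2S]\equiv0$ and
$\zeta G\zeta G\equiv\zeta^2$. Thus, as forms on $\dom S$,
\begin{equation}\label{eq.Q}
 \re\,Q(S+G)\equiv\Phi S+\zeta^2+\tfrac12[G,\Phi].
\end{equation}
Let $m>0$ be the infimum of $x\chi(x)+(1-\chi(x)^2)^{1/2}$. Choose $L\ge4/m$
with $\chi=\pm1$ outside $[-L,L]$. Write $\chi=f+h$ with $f,h$ odd and
continuous, $f$ compactly supported, $|h|\le1$, and $h=0$ on $[-L,L]$. Then
\[
 [G,h(S)]\ge-Lh(S)^2-L^{-1}G^2\ge-\Phi S-m/4 .
\]
The operator $f(S)$ is a norm limit of polynomials in $R,R^*\in\Lip(T)$. So
Lemma~\ref{l.BJ} gives $\|[G,f(S)]\|\le m/4$ for small $\eps$. The right hand
side of \eqref{eq.Q} is then at least
$\frac12(\Phi S+\zeta^2)-m/4\ge m/4$.

The operator $Z=(1-\sigma)(S+G)+\sigma Q$ on $C([0,1],\sE)$ is a bounded
perturbation of $(1-\sigma)S$, hence self-adjoint and regular. On the core
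$C([0,1],\dom S)$ we have shown that
\[
 \re\inn{Qu,Zu}\ge\min(1,m/4)\inn{u,u}-\inn{u,k''u}
\]
with $k''$ compact. By Lemma~\ref{l.Fred}, $Z$ is Fredholm, so $[S+G]=[Q]$.
All operators in the three homotopies are real and odd and anti-commute with
the Clifford generators. This completes the proof.
\end{proof}

\subsection{Dirac--Schr\"odinger operators}

\begin{cor}\label{c.manifold}
Let $\mathcal D$ be an odd symmetric Dirac type operator on a graded real
vector bundle over a complete Riemannian manifold $M$. Let $S(x)$, $x\in M$,
be odd self-adjoint regular Fredholm operators on a graded Hilbert
$B$--module $X$, uniformly invertible outside a compact set. Suppose that
$R(x)=(S(x)+i)^{-1}$ is $C^1$ in norm with bounded differential.

Then for large $\lambda$ the operator $\lambda S+1\hat\ox\mathcal D$ is
self-adjoint, regular and Fredholm on the intersection of the two domains, and
it represents $[S]\ox_{C_0(M)}[\mathcal D]$. If the $R(x)$ are compact and
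$dR$ vanishes at infinity, this holds for all $\lambda>0$.
\end{cor}

\begin{proof}
Take $\sA=C_0(M,\sK(X))$, $T=1\hat\ox\mathcal D$ and $P=0$. The family defines
a regular operator on $\sA$. It is Fredholm because for $\varphi$ of small
support $\varphi(S(x))$ is compact, norm continuous in $x$ and compactly
supported. The commutator $\Delta$ is Clifford multiplication by $dR$. So
Theorem~\ref{t.product} applies for large $\lambda$, and
$[S]\ox_\sA[T]=[S]\ox_{C_0(M)}[\mathcal D]$ by Morita invariance.

Under the additional hypotheses $\Delta$ is a norm limit of operators
$\Delta e$ with $e\in\sA$. As $\sA R$ is dense in $\sA$, for each $\eta>0$
there is $a\in\sA$ with $\|\Delta-\Delta aR\|<\eta$. With $v=(S+i)u$,
Lemma~\ref{l.q} gives
$q(u)\ge-2\eta\inn{v,v}-\eta^{-1}\|\Delta\|^2\inn{au,au}$. By the last part of
Lemma~\ref{l.Fred}, \eqref{eq.a} holds for every $\kappa>0$.
\end{proof}

Clifford symmetries of $S$ and $\mathcal D$ are included by tensoring $\sA$
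with a Clifford algebra, as in Sec.~\ref{ss.KK}. For $M=\R$ the product with
$[\mathcal D]$ is Bott periodicity, through which the spectral flow over $B$
is defined in \cite{Wah07,BCDR26}.

\section{The Robbin--Salamon theorem}\label{s.RS}

\subsection{Standing assumptions}

Let $A$ be a gap continuous path satisfying (H1) and (H2). The essential
spectrum of $|A(t)|$ is bounded away from $0$ on compact intervals. Taking
$k_0=\varphi(|A|)$ with $\varphi\ge0$ of small support and equal to $1$ near
$0$, we find $c_0>0$ and $k_0\in C_0(\R,\sK(H))$ with
\begin{equation}\label{eq.k0}
 \|x\|^2\le c_0\|A(t)x\|^2+\inn{x,k_0(t)x}\qquad(x\in\dom A(t)).
\end{equation}

Now assume (H3). Then $R=(A+1)^{-1}$ has a bounded measurable weak derivative
$R'$ almost everywhere. Multiplication by $R$ or $R^*=(1-A)^{-1}$ preserves
$H^1(\R,H)$, and the Leibniz rule holds. For $\mu>0$ the resolvent
$R_\mu=(A+\mu)^{-1}$ is Lipschitz as well, and $R_\mu'=UR'U$ with
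$U=(A+1)(A+\mu)^{-1}$. Hence the bilinear form
\begin{equation}\label{eq.Adot}
 \dot A(t)[x,y]=-\inn{(\mu-A(t))x,\ R_\mu'(t)(\mu+A(t))y},\qquad
 x,y\in\dom A(t),
\end{equation}
does not depend on $\mu$. Where $A(t)$ is invertible we may also take $\mu=0$.
For a differentiable path with a common domain,
$\dot A(t)[x,y]=\inn{x,A'(t)y}$.

\begin{dfn}\label{d.kappa}
The number $\kappa(A)$ is the infimum of all $\kappa\ge0$ for which there is a
positive $k\in C_0(\R,\sK(H))$ such that
\begin{equation}\label{eq.kappa}
 2|\dot A(t)[x,y]|\le\kappa\bigl(\|A(t)x\|^2+\|A(t)y\|^2\bigr)
 +\inn{x,k(t)x}+\inn{y,k(t)y}
\end{equation}
for almost all $t$ and all $x,y\in\dom A(t)$.
\end{dfn}

Put $\kappa_\infty=\limsup_{|t|\to\infty}\|\frac d{dt}A(t)^{-1}\|$, where null
sets are ignored.

\begin{prop}\label{p.kappa}
Assume \textup{(H1)--(H3)}.
\begin{enumerate}
\item $\kappa(A)<\infty$.
\item If $R$ is $C^1$, then \eqref{eq.C1} holds.
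\item If the $A(t)$ have a common domain $W$, compactly embedded in $H$, with
uniformly equivalent graph norms, and $A:\R\to\sB(W,H)$ is Lipschitz, then
$\kappa(A)\le\kappa_\infty$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from \eqref{eq.Adot} with $\mu=1$ and \eqref{eq.k0}. For the
other parts fix $\eta>0$. By \eqref{eq.Adot} with $\mu=0$, inequality
\eqref{eq.kappa} holds outside some compact interval $I$ with
$\kappa=\kappa_\infty+\eta$ and any $k\ge0$. So it is enough to work on $I$.

(2) Let $a(t)=\pi(A(t))^{-1}$ and $\kappa_1=\sup\|a'\|$. Choose $\mu>0$ with
$c_0\mu^2\le\eta$. As $a$ is skew-adjoint and the Calkin class of $R_\mu$ is
$a(1+\mu a)^{-1}$, the Calkin norm of $R_\mu'$ is at most $\kappa_1$. A
partition of unity gives a continuous $Y:I\to\sK(H)$ with
$\|R_\mu'-Y\|\le\kappa_1+\eta$. By Dini's theorem $Yn(n+A)^{-1}\to Y$
uniformly on $I$. So there is a continuous $Y_1:I\to\sK(H)$ with
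$\|R_\mu'-Y_1R_\mu\|\le\kappa_1+2\eta$. With $\xi=(\mu-A)x$ and
$\zeta=(\mu+A)y$ we obtain
\[
 2|\dot A[x,y]|\le(\kappa_1+3\eta)(\|\xi\|^2+\|\zeta\|^2)
 +\eta^{-1}\|Y_1y\|^2 .
\]
By \eqref{eq.k0}, $\|\xi\|^2\le(1+\eta)\|Ax\|^2+\mu^2\inn{x,k_0x}$, and
likewise for $\zeta$. Thus \eqref{eq.kappa} holds on $I$ with
$\kappa=(\kappa_1+3\eta)(1+\eta)$.

(3) Here $|\dot A[x,y]|\le C\|x\|(\|Ay\|+\|y\|)$. As the resolvents are
compact, \eqref{eq.k0} holds on $I$ with $c_0$ arbitrarily small and a suitable
$k_0$. So \eqref{eq.kappa} holds on $I$ for every $\kappa>0$.
\end{proof}

\subsection{Normalization}\label{ss.N}

Let $V$ be a finite dimensional $\Cl_{r,s+1}$--module, and let $b(t)$ be
self-adjoint operators on a real Hilbert space $H'$. Consider
$A=b\ox F_{s+1}$ on $H=H'\ox V$. Then
\begin{equation}\label{eq.model}
 D_\lambda=-K_1\Bigl(\frac d{dt}-\lambda b\ox\Sigma\Bigr),\qquad
 \Sigma=F_{s+1}\ox L_1 .
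\end{equation}
The self-adjoint involution $\Sigma$ of $V\ox\R^2$ commutes with all the
generators $\tilde E_j,\tilde F_k$. The map
\[
 v\mapsto(v+F_{s+1}v,\ F_{s+1}v-v)
\]
sends $V$ bijectively onto $\ker(\Sigma-1)$ and intertwines
$E_j,F_k$ with $\tilde E_j,\tilde F_k$ for $j\le r$ and $k\le s+1$.

Suppose that $b$ is a bounded scalar function, equal to $1$ near $-\infty$ and
to $-1$ near $+\infty$. The $L^2$--kernels of $\frac d{dt}-\lambda b$ and
$\frac d{dt}+\lambda b$ have dimensions $1$ and $0$. Hence
\begin{equation}\label{eq.norm}
 \ind_{r,s+2}(D_\lambda)=[V],
\end{equation}
as in \cite[Sec.~8.3]{BCLR}.

\subsection{Spectral flow and the Kasparov product}\label{ss.KK}

We pass to graded operators as in \cite[Sec.~9]{BCLR}. Grade
$\R^2\ox\R^2$ by $1\ox K_1$. The odd matrices
\[
 \Gamma_1=\omega\ox L_1,\quad\Gamma_2=-K_1\ox L_1,\quad
 g_1=1\ox K_2,\quad g_2=-L_1\ox L_1
\]
anti-commute, and $\Gamma_j^2=-1$, $g_j^2=1$. Put
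\begin{gather*}
 \sE=L^2(\R,H)\ox\R^2\ox\R^2,\qquad
 \sA=C_0(\R,\sK(H))\ox C^*(g_1,g_2,\Gamma_1),\\
 S=A\ox\Gamma_1,\qquad T=\tfrac d{dt}\ox\Gamma_2 .
\end{gather*}
Then $(\sE,T)$ is an unbounded Kasparov $\sA$--$\R$--module. The multipliers
$g_1$, $g_2$, $F_k\ox\Gamma_1$, $E_j\ox\Gamma_1$ generate $\Cl_{s+2,r}$ and
anti-commute with $S$ and $T$. We have $\lambda S+T=D_\lambda\ox L_1$. The
standard isomorphism $KKO(\Cl_{s+2,r},\R)\simeq A_{r,s+2}$ sends the class of
this operator, when it is self-adjoint and Fredholm, to
$\ind_{r,s+2}(D_\lambda)$.

For any gap continuous path satisfying (H1) and (H2), the operator $S$ is
regular and Fredholm on $\sA$. So we can define
\[
 \nu(A)=[S]\ox_\sA[T]\in A_{r,s+2}.
\]

\begin{prop}\label{p.ind}
Assume \textup{(H1)--(H3)}. Then $(S+i)^{-1}\in\Lip(T)$, and \eqref{eq.a}
holds for every $\kappa>\kappa(A)$. For $\lambda>\kappa(A)/2$ the operator
$D_\lambda$ is skew-adjoint and Fredholm on $\sW$, and
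$\ind_{r,s+2}(D_\lambda)=\nu(A)$.
\end{prop}

\begin{proof}
We have $(S+i)^{-1}=\frac12(R^*-R)\ox\Gamma_1-\frac i2(R^*+R)$, which lies in
$\Lip(T)$ by (H3). The form $q$ is a direct sum of copies of
\[
 q_0(x,y)=2\int_\R\bigl(\inn{Ay,x'}-\inn{Ax,y'}\bigr)dt,\qquad(x,y)\in\sW .
\]
Suppose first that $x=R^*\xi$ and $y=R\zeta$ with $\xi,\zeta\in H^1(\R,H)$.
Then $Ax=x-\xi$ and $Ay=\zeta-y$. Integrating by parts,
\[
 q_0(x,y)=2\int\bigl(\inn{\zeta,x'}+\inn{\xi,y'}\bigr)dt
 =2\int\inn{\xi,R'\zeta}\,dt=-2\int\dot A[x,y]\,dt .
\]
Such pairs are dense in $\sW$, by Lemma~\ref{l.Fri} with $a=R^*$ and $a=R$. So
the identity holds on all of $\sW$, and integrating \eqref{eq.kappa} gives
\eqref{eq.a}. Now apply Theorem~\ref{t.product} with $P=0$.
\end{proof}

\begin{prop}\label{p.nu}
For every gap continuous path satisfying \textup{(H1)} and \textup{(H2)} we
have $\nu(A)=\sff_{r,s+2}(A)$.
\end{prop}

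\begin{proof}
We use three results of \cite{BCLR} on gap continuous paths with invertible
endpoints. Homotopies are understood to keep the endpoints invertible.
\begin{enumerate}
\item The spectral flow is homotopy invariant, is additive under direct sums
and concatenation, and vanishes on constant paths \cite[Sec.~6.2]{BCLR}.
\item Every path is homotopic to a concatenation of paths, each of which is
homotopic to the direct sum of a finite dimensional path and a constant
invertible one \cite[Sec.~6.3]{BCLR}.
\item On finite dimensional paths the spectral flow is the only invariant with
the properties in (1) which takes the value $[V]$ on the straight path from
$F_{s+1}$ to $-F_{s+1}$, for every $\Cl_{r,s+1}$--module $V$
\cite[Theorem 7.1]{BCLR}.
\end{enumerate}

A gap continuous homotopy which is uniformly invertible for large $|t|$
defines a Fredholm operator over $C([0,1],\sA)$. So $\nu$ is homotopy
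invariant, and after reparametrizing we may assume that $A$ is constant
outside a compact interval. By the corresponding properties of $KK$--classes,
$\nu$ is additive under direct sums and vanishes on constant paths.

For concatenation we argue as in \cite{RS95}. Suppose that $A(t_1)$ is
invertible, and conjugate $A(t)\oplus A(t_1)$, for $t\ge t_1$ only, by a
rotation of the two summands. Turning the angle from $0$ to $\pi/2$ gives a
homotopy to $A(\min(t,t_1))\oplus A(\max(t,t_1))$. So $\nu$ has all the
properties in (1).

The straight path in (3), extended constantly, satisfies (H3). By
Proposition~\ref{p.ind} and \eqref{eq.norm}, $\nu$ takes the value $[V]$ on
it. Now (3) and (2) give the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.A}]
Combine Propositions~\ref{p.kappa}, \ref{p.ind} and \ref{p.nu}.
\end{proof}

\subsection{Consequences}

\begin{cor}\label{c.cont}
Let $A_1$ satisfy \textup{(H1)} and have a common domain $W$. Suppose that
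$A_1:\R\to\sB(W,H)$ is norm continuous with invertible limits at $\pm\infty$.
Then for large $\lambda$ the associated operator $D_\lambda$ is skew-adjoint
and Fredholm on $\sW$, with index $\sff_{r,s+2}(A_1)$. If
$W\hookrightarrow H$ is compact, this holds for all $\lambda>0$.
\end{cor}

\begin{proof}
By \eqref{eq.k0} and the compactness of $[-\infty,\infty]$ there are $C$ and a
positive $k\in C_0(\R,\sK(H))$ with
$\|x\|_W^2\le C\|A_1(t)x\|^2+\inn{x,k(t)x}$. By truncation and mollification,
choose a smooth path $A$, constant near $\pm\infty$, with
$\|A-A_1\|_{W\to H}\le\eta$. For small $\eta$ it satisfies (H1)--(H3), and
$\|x\|_W^2\le4C\|A(t)x\|^2+2\inn{x,k(t)x}$. So $P=(A_1-A)\ox\Gamma_1$
satisfies \eqref{eq.b} with $\delta=2\eta\sqrt C$. If $W\hookrightarrow H$ is
compact, then $\kappa(A)=0$ by Proposition~\ref{p.kappa}(3). Now apply
Theorem~\ref{t.product} and Propositions~\ref{p.ind} and \ref{p.nu}.
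\end{proof}

\begin{example}
Let $b(t)=-d^2/dx^2$ on $L^2[0,1]$ with the boundary conditions $u(1)=0$ and
$u(0)\cos\alpha(t)=u'(0)\sin\alpha(t)$. Take $\alpha$ smooth and constant near
$\pm\infty$, with $b(t)$ invertible there. The resolvent is compact, and it is
smooth in $t$ by the formula for the Green function. So Theorem~\ref{t.A}
applies to $b\ox F_{s+1}$ for every $\lambda>0$. When $\alpha$ crosses a
multiple of $\pi$ an eigenvalue escapes to $-\infty$, and the path is not even
Riesz continuous.
\end{example}

\section{Optimality of the hypotheses}\label{s.sharp}

We now prove Theorem~\ref{t.B}. All paths have the form $A=b\ox F_{s+1}$ of
Sec.~\ref{ss.N}, with $b(t)$ invertible. For such paths
$\|R(t)-R(t')\|\le\|b(t)^{-1}-b(t')^{-1}\|$.

\subsection{Paths with the wrong index}

\begin{proof}[Proof of Theorem~\ref{t.B}\textup{(1)}]
Let $H'$ have the orthonormal basis $e_0,e_1,\dots$, and let
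$\Lambda e_n=2^ne_n$. The numbers
\[
 \delta_n=\min\Bigl\{1,\ \sup_{0<h\le2^{1-n}}h/\varpi(h)\Bigr\}
\]
are positive and decrease to $0$. Put $t_0=0$, $t_{n+1}=t_n+\delta_n2^{-n}$
and $t_\infty=\lim t_n$. Let $\xi(t)=e_0$ for $t\le0$. On $[t_n,t_{n+1}]$ let
$\xi(t)$ rotate at constant speed from $e_n$ to $e_{n+1}$ in the plane they
span. Let $p(t)$ be the projection onto $\R\xi(t)$ for $t<t_\infty$, and let
$p(t)=0$ for $t\ge t_\infty$. Define
\[
 b(t)=\Lambda^{1/2}(2p(t)-1)\Lambda^{1/2},\qquad
 b(t)^{-1}=\Lambda^{-1/2}(2p(t)-1)\Lambda^{-1/2}.
\]
For $t\in[t_n,t_{n+1}]$ the operator $b(t)$ differs from $-\Lambda$ only on
the plane of $e_n,e_{n+1}$. There its singular values lie in $[2^n,2^{n+1}]$.
So $\dom b(t)=\dom\Lambda$, $|b(t)|\ge1$, and
$\frac12\|\Lambda x\|\le\|b(t)x\|\le2\|\Lambda x\|$.

On $(-\infty,t_n]$ the path $b^{-1}$ has Lipschitz constant at most
$\pi/\delta_n$. On $[t_n,\infty)$ we have
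$\|b(t)^{-1}+\Lambda^{-1}\|\le2^{1-n}$. Hence for all $n$, $t$ and $h>0$
\[
 \|b(t+h)^{-1}-b(t)^{-1}\|\le\pi h/\delta_n+4\cdot2^{-n}.
\]
So the path is gap continuous. Choosing $n$ with $2^{-n}\le h<2^{1-n}$ gives
the bound $O(\varpi(h))$.

Let $b^0(t)=b(t)$ for $t\le0$ and $b^0(t)=-\Lambda$ for $t>0$, and let
$D_\lambda^0$ be the associated operator. It is a bounded perturbation of an
operator with constant coefficients, so it is skew-adjoint on $\sW$. It is
diagonal with respect to the $e_n$. On the span of the $e_n$ with $n\ge1$ it
is invertible by the Fourier transform. On $e_0$ it is the scalar model of
Sec.~\ref{ss.N}. Thus $D_\lambda^0$ is Fredholm with index $[V]$.

We claim that $Z=b-b^0$ is compact as a map from
$H^1(\R,H')\cap L^2(\R,\dom\Lambda)$ to $L^2(\R,H')$. For $u=\sum u_ne_n$ put
$w_n=\|u_n'\|^2+4^n\|u_n\|^2$, so that $\sum w_n$ is the squared norm of $u$.
Then $\sup_t|u_n(t)|^2\le2^{-n}w_n$. On $[t_n,t_{n+1}]$ we have
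$\|Z(t)\|\le2^{n+2}$, and $Z(t)$ involves only $e_n$ and $e_{n+1}$. Therefore
\[
 \int_{t_n}^{t_{n+1}}\|Zu\|^2dt\le16\,\delta_n(w_n+w_{n+1}).
\]
So the part of $Z$ on $[t_n,t_\infty]$ has norm at most $(32\delta_n)^{1/2}$,
which tends to $0$. The part on $[0,t_n]$ is compact by Rellich's lemma. This
proves the claim.

Hence $D_\lambda$ is a relatively compact skew-symmetric perturbation of
$D^0_\lambda$. It is skew-adjoint and Fredholm on $\sW$, and by homotopy
invariance its index is $[V]$.
\end{proof}

\subsection{Rotating blocks}\label{ss.blocks}

Let $a\ge1$ and let $\psi:\R\to\R$ be Lipschitz. Put
\[
 \alpha(t)=\frac{1+a}2\int_0^t\sin2\psi,\qquad\theta=\alpha+\psi,\qquad
 \rho(t)=\exp\int_0^t\bigl(1-(1+a)\sin^2\psi\bigr).
\]
Let $\beta(t)$ be the symmetric $2\times2$ matrix with eigenvalue $1$ on
$(\cos\theta,\sin\theta)$ and eigenvalue $-a$ on the orthogonal line. A
computation in polar coordinates shows that
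\begin{equation}\label{eq.ode}
 u=\rho\,(\cos\alpha,\sin\alpha)\quad\text{solves}\quad u'=\beta u .
\end{equation}

Suppose that for each $m\ge1$ we have such a path $\beta_m$, with parameter
$a_m$, which is constant outside $[0,2m]$. Suppose also that there is
$0\neq u_m\in H^1(\R,\R^2)$ with $\|u_m'-\beta_mu_m\|\le\eps_m\|u_m\|$ in
$L^2$. Let $J_m$ be the set of multiples of $m^{-5}$ in $[1/m,\lambda_m]$,
where $\lambda_m=1$ or $\lambda_m=m$. Define
\[
 b(t)=\bigoplus_{m\ge1}\ \bigoplus_{\ell\in J_m}2m^2\beta_m(2m^2\ell t).
\]
This path is constant outside $[0,1]$, has compact resolvents and satisfies
$|b(t)|\ge1$. It is gap continuous, since the inverses of the blocks are
continuous and tend uniformly to $0$.

Given $\lambda\in[1/m,\lambda_m]$, choose $\ell\in J_m$ with
$|\lambda-\ell|\le m^{-5}$. Place $v_m(t)=u_m(2m^2\ell t)$ in the block
$(m,\ell)$. Then
\begin{equation}\label{eq.weyl}
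 \|v_m'-\lambda bv_m\|\le\bigl(2m^3\eps_m+2m^{-3}a_m\bigr)\|v_m\| .
\end{equation}
The $v_m$ are mutually orthogonal. If the bracket tends to $0$, then by
\eqref{eq.model} there is an orthonormal sequence in $\sW$ on which
$D_\lambda$ tends to $0$. In that case no extension of $D_\lambda$ is
Fredholm.

\begin{proof}[Proof of Theorem~\ref{t.B}\textup{(2)}]
Take $a_m=1$ and $\lambda_m=1$. Let $\psi_m$ increase linearly from $0$ to
$\pi/2$ on $[0,m]$ and be constant elsewhere. Then $\rho'/\rho=\cos2\psi_m$
equals $1$ for $t\le0$ and $-1$ for $t\ge m$. So the solution \eqref{eq.ode}
lies in $H^1$ and we may take $\eps_m=0$. By \eqref{eq.weyl}, $D_\lambda$ has
no Fredholm extension for $0<\lambda\le1$.

Since $\beta_m^2=1$, the operator $|b(t)|$ does not depend on $t$. The inverse
of the block $(m,\ell)$ has Lipschitz constant at most
$2\ell\sup|\theta'|\le2+\pi/m$. This gives (H3). Any finite number of blocks
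can be absorbed into $k$ in \eqref{eq.kappa}, so $\kappa(A)\le2$. As $D_1$ is
not Fredholm, Theorem~\ref{t.A} forces $\kappa(A)=2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.B}\textup{(3)}]
Take $a_m=8m^2$ and $\lambda_m=m$. Choose a multiple $\tau_m$ of $2\pi/a_m$ in
$[m,2m]$. Let $\psi_m(t)=m^{-1}\sin(a_mt)$ on $[0,\tau_m]$ and $\psi_m=0$
elsewhere. The integral of $\sin2\psi_m$ over a period vanishes, and
$|\alpha'|\le2a_m|\psi_m|$. Hence $|\alpha|\le4/m$ and $|\theta|\le5/m$, and
both angles vanish outside $[0,\tau_m]$.

The Riesz transform $b(1+b^2)^{-1/2}$ of the block $(m,\ell)$ therefore stays
within $10/m$ of its value at $t=0$. There are finitely many blocks for each
$m$, and each is continuous. So the path is Riesz continuous.

Using $\sin^2\psi\ge\psi^2/2$ for $|\psi|\le1$, we find
\[
 \log\rho(\tau_m)\le\tau_m-\frac{a_m\tau_m}{4m^2}=-\tau_m\le-m .
\]
Let $u_m$ be the solution \eqref{eq.ode} for $t\le\tau_m$, and put
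$u_m(t)=\max(\tau_m+1-t,0)\,u_m(\tau_m)$ for $t\ge\tau_m$. As $\rho(t)=e^t$
for $t\le0$, we have $\|u_m\|^2\ge\frac12$. The function $u_m'-\beta_mu_m$ is
supported in $[\tau_m,\tau_m+1]$ and bounded by $2e^{-m}$. So we may take
$\eps_m=3e^{-m}$. The bracket in \eqref{eq.weyl} tends to $0$, and every
$\lambda>0$ lies in $[1/m,m]$ for large $m$.
\end{proof}

\begin{remark}
1. The threshold is also optimal for smooth bounded paths. Take $a=1$ and let
$\psi$ pass smoothly from $0$ to $\pi/2$ on a compact interval, with
$|\psi'|\le\eta$. The sum of countably many copies of $\beta$ has
$\|(b^{-1})'\|\le2+2\eta$, and $\ker D_1$ is infinite dimensional.

2. Take $a=1$ and $\psi\equiv\pi/4$. Then $\beta$ rotates at constant speed
and the solution \eqref{eq.ode} has $|u|\equiv1$. Cutting it off on long
intervals shows that $D_1$ is not Fredholm. This finite dimensional path
satisfies the assumptions (A1)--(A3) of \cite[Sec.~8.1]{BCLR}, in the arXiv
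version cited below. So Theorem~8.1 there needs a further condition at
infinity or a large coupling, as in \cite{KL13,vdD24}. By
Proposition~\ref{p.kappa}(3) and Theorem~\ref{t.A}, the condition
$\kappa_\infty<2$ suffices. In this example $\kappa_\infty=2$.
\end{remark}

\end{document}
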